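\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bigo}{\mathrm{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{REFINING APPROXIMATE SUBDIVISIONS WITH TWO LAZY WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate geometric primitives can assign to monotone curves a vertical order
that no drawing satisfies.  Milenkovic, Sacks, and Trac characterized the
realizable orders.  They also showed that any order can be repaired, with no
loss of accuracy, in $\bigo(n\log n+k)$ time for $n$ curves with $k$
consistency violations.  We give a simpler proof of both results.  Each curve is
tracked by two lazy walks, one from each side, and is split where both rest on
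the same endpoint.  A weighted average of the walks is a realization.
\end{abstract}

\section{Introduction}

A planar shape is determined combinatorially by the endpoints of its boundary
curves and by the vertical order of those curves.  When the order is computed in
floating point, each comparison can be nearly right while the comparisons as a
whole describe no shape.  For example, a curve can be reported to pass both
above and below the same endpoint.  The refinement problem is to repair such an
order by splitting curves at existing endpoints.  The repair should be fast, and
the result should have a drawing that is close to the input.

\subsection{Prior work}

Milenkovic, Sacks, and Trac~\cite{mst} solved this problem, building on the
arrangement algorithm of Milenkovic and Sacks~\cite{ms}.  They identify four
consistency constraints and enforce them in four passes, showing that each pass
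preserves the work of the earlier ones.  Separately, they prove that the
constraints imply realizability.  They remove quadrants from the bounding box of
each curve, analyze the relative positions of the remaining regions by cases,
and route the curves through them one at a time.  Their error analysis repeats
this construction with offset curves.  We know of no other proof.

We borrow several of their ideas.  The rule that settles a conflict between two
endpoints by comparing distances is their safe endpoint rule.  Their third pass
maintains a quantity like our forward walk, proves it ordered, and stores it in
runs, as we do.  Bounding a curve by the offsets of all the curves below and
above it is also their idea.

The lazy walk is the play operator of hysteresis theory~\cite{kp}, and our split
points are analogous to the local extrema of a taut string~\cite{dk}.  Taut
paths are used in geometric rounding~\cite{m} and in homotopic
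routing~\cite{ekl}.  Cabello {\em et al.}~\cite{clms} replace a vertical order
by integer ranks, and Silveira {\em et al.}~\cite{ssv} draw $x$-monotone paths
in tubes according to an acyclic order.  Our proofs invoke no result from any of
these works.

\subsection{Lazy Walks}

On each vertical line, a curve must pass above some endpoints and below the
others, so it must go through an interval, which we call a gate.  A lazy walk
visits the gates in turn and changes height only as much as the next gate
requires.  We run one walk from the left and one from the right.  Higher curves
have higher gates, hence higher walks.  Where both walks rest on the same end of
a gate, we split the curve.  Between splits, both walks are monotone.  A
weighted average of the two is therefore monotone and misses the endpoints.  If
the weight grows with the rank of the curve, the averages are strictly ordered.

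\subsection{Contribution and Organization}

We prove the main result of~\cite{mst} with the same running time, the same
error bound, and no general position assumption.  The algorithm
(Sec.~\ref{s-refine}) replaces their four passes with one splitting rule.  We
never check that it enforces the constraints.  Instead, we write down a
realization of its output and charge each split to a violation in its input
(Sec.~\ref{s-correct}).  The charging bounds the running time.  It also shows
that a consistent input is not split, hence is realizable, so the
characterization theorem needs no construction of its own.  The error bound uses
the same formula with the walks trimmed to the offsets (Sec.~\ref{s-error}).
Definitions and statements appear in Sec.~\ref{s-concepts}, and closing remarks
in Sec.~\ref{s-conclude}.

\section{Concepts}\label{s-concepts}

The concepts in this section come from~\cite{mst}.  The {\em height\/} of a
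point, $p=(p_x,p_y)$, is $p_y$.  A {\em curve,} $e[a,b]$, is a bounded,
piecewise algebraic arc that is weakly monotone in $x$ and in $y$ and that
excludes its endpoints, $a\neq b$.  We take $a_x\leq b_x$, and $a_y<b_y$ if the
curve is vertical.  Its {\em span\/} is $(a_x,b_x)$, or $\{a_x\}$ if it is
vertical.  Two curves {\em overlap\/} when their spans meet.  Thus, overlap is
decided by the endpoints, as it is in the algorithm of~\cite{mst}.  At the
vertical line with abscissa $x$, a non-vertical curve is {\em outgoing\/} if
$a_x=x$, {\em incoming\/} if $b_x=x$, and {\em passing\/} if $a_x<x<b_x$.  For
point sets, $P<_yQ$ means that some vertical line meets both, and that on every
such line $P$ is strictly lower than $Q$.

The input is a finite set of curves with a claimed order.  A realization redraws
the curves so that the claim is true.

\begin{definition}[approximate subdivision, realization]
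An {\em approximate subdivision\/} is a set, $S$, of curves with an acyclic
relation, $\prec$, under which two distinct curves are comparable iff they
overlap.  A {\em realization\/} gives each $e\in S$ a curve, $r(e)$, with the
same endpoints, such that each $r(e)$ misses the closures of the others and
$e\prec f$ implies $r(e)<_yr(f)$.
\end{definition}

The order says which endpoints should be below and above a curve, $e[a,b]$.  Let
$L(e)$ consist of the endpoints with abscissa in $[a_x,b_x]$ of the curves
$f\preceq e$, and let $U(e)$ be the same for $f\succeq e$.

\begin{definition}[consistent]
$S$ is {\em consistent\/} if the following hold for every $e[a,b]\in S$.
\begin{enumerate}
\item If $p\in L(e)$, $q\in U(e)$, and $a_x<p_x=q_x<b_x$, then $p_y<q_y$.
\item If $e\prec f[c,d]$, then $a_y\leq c_y$ when $a_x=c_x$, and $b_y\leq d_y$
  when $b_x=d_x$.
\item (a) If $p\in L(e)$, $c,d\in U(e)$, and $c_x<p_x<d_x$, then
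  $p_y<\max(c_y,d_y)$.\\
  (b) If $q\in U(e)$, $c,d\in L(e)$, and $c_x<q_x<d_x$, then
  $q_y>\min(c_y,d_y)$.
\item If $e$ is vertical, it contains no endpoint of a curve.
\end{enumerate}
The number of {\em violations,} $k=\bigo(n^2)$, counts the offending pairs
$(e,q)$ in 1 and 3b, $(e,f)$ in 2, and $(e,p)$ in 3a and 4.
\end{definition}

\begin{theorem}\label{t-iff}
Consistency is necessary and sufficient for an approximate subdivision to have a
realization.
\end{theorem}

An inconsistent input is repaired by replacing its curves with chains.

\begin{definition}[refinement]
A {\em refinement\/} of $S$ is an approximate subdivision, $S'$, with the same
set of endpoints, that is the union of one $x$-monotone chain from $a$ to $b$
for each $e[a,b]\in S$.  The curves in the chain are the {\em pieces\/} of $e$,
and $e$ is their {\em parent.}  If $e\prec f$ have overlapping pieces $e'$ and
$f'$, then $e'\prec f'$, unless both pieces are vertical or they are the same
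horizontal segment.
\end{definition}

The final exception is tacit in~\cite{mst} and cannot be avoided.  The segments
$(0,2)$ and $(1,3)$ of a horizontal or vertical line must share the piece
$(1,2)$, and vertical pieces on one line can only be ordered by height.

\begin{theorem}\label{t-alg}
For every approximate subdivision, the algorithm of Sec.~\ref{s-refine} returns
a consistent refinement.
\end{theorem}

\begin{theorem}\label{t-time}
The algorithm takes $\bigo(n\log n+k)$ time on $n$ curves with $k$ violations.
\end{theorem}

The error analysis assumes that each pair of curves can be put in order by a
small motion, and concludes that one such motion serves for all pairs.  A set is
{\em within $\delta$\/} of $e$ if the supremum of $\dist(p,e)$ over its points,
$p$, is less than $\delta$.

\begin{definition}[accuracy]
$S$ is {\em $\delta$-accurate\/} if for each pair $e\prec f$ there are
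$x$-monotone arcs $\tilde e<_y\tilde f$ that have the endpoints of $e$ and $f$
and are within $\delta$ of $e$ and $f$, respectively.  These arcs exclude their
endpoints and may contain vertical segments.  A refinement is a
{\em $\delta$-splitting\/} if the endpoints of each piece are within $\delta$ of
each of its parents.  It is a {\em $\delta$-refinement\/} if it has a
realization that puts each piece within $\delta$ of each of its parents.
\end{definition}

\begin{theorem}\label{t-delta}
If the input is $\delta$-accurate, the output is a $\delta$-refinement.  The
algorithm is not given $\delta$.
\end{theorem}

\begin{theorem}\label{t-split}
If $S$ is $\delta$-accurate, every consistent $\delta$-splitting of $S$ is a
$\delta$-refinement.
\end{theorem}

Thms.~\ref{t-iff} and~\ref{t-split} are Thms.~3 and~5 of~\cite{mst}, whose
Thm.~4 is the case of no splits.  Thms.~\ref{t-alg}--\ref{t-delta} are the
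guarantees of their Thms.~1, 2, and~6, proved for the algorithm below.

\section{Refinement Algorithm}\label{s-refine}

Number the curves $e_1,\ldots,e_n$ so that $e_i\prec e_j$ implies $i<j$.  Take a
finite {\em grid\/} of vertical lines that includes the lines through the
endpoints and at least one further line between each consecutive two of them.
The further lines have no effect on the output and serve only in the proofs.
Each line, $x$, has a left {\em station,} $x^-$, and a right station, $x^+$.
The stations are ordered from left to right, and $s\pm1$ are the neighbors of
$s$.  The stations {\em of\/} a non-vertical curve, $e[a,b]$, run from $a_x^+$
through $b_x^-$.

\paragraph{Step 1: gates}

Suppose that $e_1\prec e_2\prec e_3$, that $e_1$ starts where $e_3$ ends, and
that $e_2$ passes that line.  There is no room for $e_2$ between its neighbors,
so its gate will be their common endpoint.

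In general, fix a line, $x$.  Let $\lambda_j$ be the greatest height of an
endpoint on this line of a curve $e_i$ with $i\leq j$, or $-\infty$ if there is
none.  Let $\mu_j$ be the least such height for $i\geq j$, or $+\infty$.  The
index $j$ is {\em pinched\/} if $\mu_j\leq\lambda_j$.  In particular, it is
pinched if $e_j$ has an endpoint on the line.

For an incoming curve, $e[a,b]$, let $m(e)$ be the minimum of $b_y$ and of the
heights $d_y$ of the incoming curves $f[c,d]\succ e$ with
$\dist(d,e)\leq\dist(b,f)$.  For pinched $j$, set
\[
z_j(x^-)=\max\bigl(\{\mu_j\}\cup\{m(e_i): i\leq j,\ e_i\text{ incoming}\}\bigr).
\]
Define $z_j(x^+)$ in the same way from the outgoing curves and their left
endpoints.  Each $z_j$ is the height of an endpoint on the line, and
\begin{equation}\label{e-z}
\mu_j\leq z_j\leq\lambda_j .
\end{equation}
If $e_j$ is itself incoming, then $\mu_j\leq m(e_j)$, so
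\begin{equation}\label{e-end}
z_j(x^-)=\max\{m(e): e\preceq e_j,\ e\text{ incoming}\},
\end{equation}
and likewise for outgoing curves.  The {\em gate\/} of $j$ at $s=x^\pm$ is the
single height $z_j(s)$ if $j$ is pinched, and is the closed interval from
$\lambda_j$ to $\mu_j$ otherwise.  Its ends are its {\em bottom\/} and its
{\em top.}

\paragraph{Step 2: walks}

Suppose that $e_1$ joins $(1,-1)$ to $(2,2)$, that $e_2$ joins $(0,0)$ to
$(3,1)$, and that $e_1\prec e_2$.  On the lines $x=0,1,2,3$, the gates of $e_2$
are $\{0\}$, $[-1,\infty)$, $[2,\infty)$, and $\{1\}$.  The walk from the left
has heights $0,0,2,1$ on these lines, and the walk from the right has heights
$0,2,2,1$.  Both rest on $(2,2)$, so $e_2$ will be split there.

In general, let $F_j(s)$ be the height in the gate of $j$ at $s$ that is nearest
to $F_j(s-1)$, and let $B_j(s)$ be the one nearest to $B_j(s+1)$.  Both walks
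start at height $0$ outside the grid.  They are defined at all stations, not
just those of $e_j$.  The index $j$ is {\em pinned\/} at $s$ if $F_j(s)=B_j(s)$
and this height is an end of the gate.  A pinched index is pinned at both
stations of the line.  Any other index has the same gate at the two stations,
hence the same $F_j$ and the same $B_j$.  So being pinned is a property of the
line.

\paragraph{Step 3: splits}

Replace each non-vertical $e_j[a,b]$ by the chain whose corners are $a$, the
points $(x,F_j(s))$ for the pinned stations $s=x^\pm$ of $e_j$, and $b$, with
repetitions omitted.  Every corner is an input endpoint.  Cut the vertical parts
of the chains, and the vertical input curves, at all the endpoints that they
contain.  Identify horizontal or vertical pieces that have the same endpoints.
Order two overlapping pieces by height if both are vertical, and by the indices
of their parents otherwise.  As in~\cite{mst}, any monotone curve with the right
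endpoints can represent a piece.

\section{Correctness}\label{s-correct}

We show that the walks are ordered and are monotone between pins, and use them
to draw the output (Thm.~\ref{t-alg}).  We then count the pins, which gives
Thms.~\ref{t-time} and~\ref{t-iff}.

\begin{lemma}\label{l-order}
At every station, $F_j$ and $B_j$ are nondecreasing in $j$.
\end{lemma}
\begin{proof}
Both ends of the gate are nondecreasing in $j$.  Indeed, $\lambda_j$, $\mu_j$,
and $z_j$ are nondecreasing, which settles indices $i<j$ of which both or
neither are pinched.  By~(\ref{e-z}), $\lambda_i<\mu_i\leq\mu_j\leq z_j$ if only
$j$ is pinched, and $z_i\leq\lambda_i\leq\lambda_j<\mu_j$ if only $i$ is.  The
point of $[g,h]$ nearest to $y$ is $\min(\max(y,g),h)$, which is nondecreasing
in $y$, $g$, and $h$.  The claim follows by induction on the station.
\end{proof}

\begin{lemma}\label{l-mono}
Let $s<t$ be consecutive pinned stations of $e_j$ on different lines.  Either
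$F_j$ and $B_j$ are nondecreasing on $[s,t]$ with $F_j<B_j$ on $(s,t)$, or they
are nonincreasing on $[s,t]$ with $F_j>B_j$ on $(s,t)$, or they are equal and
constant on $[s,t]$.
\end{lemma}
\begin{proof}
Drop the index and let $s<v<t$.  Such a station exists because pins occur only
on lines with endpoints.  If $F(v)<B(v)$, then $F(v)$ is not the top of the
gate, so $F$ did not descend on reaching $v$.  Likewise, $B$ did not ascend.
Hence,
\[
F(v-1)\leq F(v)<B(v)\leq B(v+1).
\]
If $F(v)>B(v)$, these inequalities are reversed.  If $F(v)=B(v)$, this height is
interior to the gate, so neither walk moved and the four terms are equal.  In
every case, $B(v)-F(v)$ has the sign of $B(v)-F(v-1)$ and of $B(v+1)-F(v)$, so
its sign is constant on $(s,t)$.  Monotonicity follows from the display and from
$F=B$ at $s$ and $t$.
\end{proof}

We will draw each curve between its walks.  For use in Sec.~\ref{s-error}, we
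allow this range to be narrowed.

\begin{definition}[corridor]
A {\em corridor\/} assigns heights $\ell_j\leq u_j$ to the stations of each
non-vertical $e_j$, subject to three conditions.
\begin{enumerate}
\item[C1.] Both lie between $F_j$ and $B_j$, inclusive, and $\ell_j<u_j$ if
  $F_j\neq B_j$.
\item[C2.] At each station, both are nondecreasing in $j$.
\item[C3.] Each is monotone between consecutive pins, and takes the same value
  at the two stations of a line where $j$ is not pinned.
\end{enumerate}
\end{definition}

By Lems.~\ref{l-order} and~\ref{l-mono}, $\ell_j=\min(F_j,B_j)$ and
$u_j=\max(F_j,B_j)$ form a corridor.  Given any corridor, put
\begin{equation}\label{e-r}
r_j=(1-\theta_j)\,\ell_j+\theta_j\,u_j,\qquad\theta_j=\frac{j}{n+1}.
\end{equation}
Draw each non-vertical piece of $e_j$ as the polygonal path through the points
$(x,r_j(s))$ at its stations, and draw each vertical piece as a segment.  Since
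$\ell_j=u_j=F_j$ at the pins, these paths have the right endpoints and are
monotone by C3.

\begin{lemma}\label{l-draw}
No drawn piece contains an endpoint.  Distinct overlapping pieces are drawn in
the order of Step~3, whichever parents are used to define it.
\end{lemma}
\begin{proof}
Where $j$ is not pinned, the walks lie in the gate and are not both at the same
end, so $\lambda_j<r_j<\mu_j$ by C1.  No endpoint on the line has a height in
this range.  This proves the first claim for non-vertical pieces, and Step~3
ensures it for vertical ones.

Consider overlapping non-vertical pieces of $e_i$ and $e_j$ with $i<j$.  By C2,
\[
r_i\leq(1-\theta_i)\,\ell_j+\theta_i\,u_j\leq r_j
\]
at their common stations, and $r_i=r_j$ forces $\ell_i=u_i=\ell_j=u_j$.  Suppose
that this happens on a line that both pieces pass.  By C1 and
Lem.~\ref{l-mono}, both are horizontal at the same height.  Neither contains an
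endpoint, so they are the same piece.  Distinct pieces thus have $r_i<r_j$ on
every grid line that both pass.  Every slab between consecutive grid lines in
their overlap has such a line on at least one side, namely a line without
endpoints.  Linear interpolation therefore keeps the inequality strict.

A vertical piece of $e_i$ lies on a line where $i$ is pinched, at heights in
$[\mu_i,\lambda_i]$ by~(\ref{e-z}).  If a piece of $e_j$ passes that line, then
$\lambda_i\leq\lambda_j<r_j$ for $i<j$, and $r_j<\mu_j\leq\mu_i$ for $j<i$.
Finally, distinct vertical pieces are disjoint and are ordered by height.
\end{proof}

\begin{lemma}\label{l-nec}
A realizable approximate subdivision is consistent.
\end{lemma}
\begin{proof}
A vertical curve is its own realization, which gives constraint~4 and gives
constraint~2 for vertical pairs.  The other constraints concern a non-vertical
$e[a,b]$.  Let $p\in L(e)\setminus\{a,b\}$ be an endpoint of $f\prec e$.  The
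closures of $r(f)$ and $r(e)$ meet the vertical line through $p$ in two closed
segments.  These are disjoint, since $e$ and $f$ have no common endpoint on the
line.  The segment of $f$ is the lower one because $r(f)$ is lower than $r(e)$
on this line or on lines arbitrarily near it.  So $p$ is strictly below the
closure of $r(e)$.  Similarly, the points of $U(e)\setminus\{a,b\}$ are strictly
above it.  Constraints~1 and~2 follow, and so does constraint~3 because $r(e)$
is monotone.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-alg}]
We check that the order on the pieces is acyclic.  A step from one vertical
piece to another goes up a line, so no cycle is entirely vertical.  A run of
vertical pieces in a cycle can be deleted, since the pieces before and after it
pass its line and are drawn in that order.  What remains is a cycle of
non-vertical pieces along which the index of a fixed parent increases, which is
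impossible.  Thus, the output is a refinement.  It is realizable by
Lem.~\ref{l-draw}, hence consistent by Lem.~\ref{l-nec}.
\end{proof}

We turn to counting the pins.

\begin{lemma}\label{l-wit}
Let $s$ be a station of $e_j$.  Among the gates of $e_j$ at or before $s$, one
has its top no higher than $F_j(s)$, and one has its bottom no lower than
$F_j(s)$.  The same holds for $B_j(s)$ and the gates of $e_j$ at or after $s$.
\end{lemma}
\begin{proof}
The first and last gates of $e_j$ are single heights.  A walk descends only to a
top and ascends only to a bottom.
\end{proof}

\begin{lemma}\label{l-count}
There are at most $k$ pairs of a curve and a line such that the curve passes the
line and is pinned there.
\end{lemma}
\begin{proof}
We find a violation that consists of the curve, $e_j$, and a point on the line.
If $j$ is pinched, constraint~1 is violated.  Otherwise, say that
$F_j=B_j=\lambda_j=p_y$ with $p\in L(e_j)$ on the line.  Since $\mu_j>p_y$,
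Lem.~\ref{l-wit} gives gates strictly to the left and strictly to the right
whose tops are at most $p_y$.  By~(\ref{e-z}) and~(\ref{e-end}), every finite
top of a gate of $e_j$ is no lower than some point of $U(e_j)$ on its line.
Hence, $(e_j,p)$ violates constraint~3a.  Every finite bottom is likewise no
higher than a point of $L(e_j)$, so $F_j=B_j=\mu_j$ yields a violation of~3b.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-time}]
As in~\cite{mst}, comparisons and distance evaluations have unit cost.  A sweep
lists $\bigo(n)$ adjacent pairs that generate $\prec$, and a topological sort
numbers the curves.  This and the sorting of the endpoints take $\bigo(n\log n)$
time.  Only lines with endpoints are processed.

Consider a line on which $n_x$ curves have endpoints.  Insertion sort by
endpoint height, starting from index order, lists the incoming pairs that
violate constraint~2, one per swap.  Only these pairs affect $m$.  The outgoing
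pairs are listed in the same way.  As functions of $j$, the gates have
$\bigo(n_x)$ steps, which are found by prefix maxima and suffix minima.

By Lem.~\ref{l-order}, the current values $F_1\leq\cdots\leq F_n$ can be stored
as runs of equal values in a balanced tree.  Passing a station takes
$\bigo(n_x)$ updates, each of which raises a suffix to at least some height or
lowers a prefix to at most some height.  An update deletes consecutive runs and
creates $\bigo(1)$ runs, so it takes $\bigo(\log n)$ amortized time.  For each
step of the gates, search the tree for the index intervals on which $F$ equals
the bottom and the top.  Do the same for $B$ and intersect the results.  This
gives all the pinned indices as $\bigo(n)$ intervals in total.  A last sweep,
with the passing curves in a tree ordered by index, reports the curves in these
intervals in $\bigo(n\log n+k)$ time by Lem.~\ref{l-count}.

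Each vertical part of a chain is stored as an interval in the sorted list of
endpoints.  One scan of this list finds the $\bigo(n)$ distinct vertical pieces
and a parent for each.  A radix sort identifies equal horizontal pieces in
$\bigo(n+k)$ time.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-iff}]
Necessity is Lem.~\ref{l-nec}.  For sufficiency, run the algorithm on a
consistent input.  No passing curve is pinned, by Lem.~\ref{l-count}.  The first
and last gates of each curve are at its own endpoints, by constraint~2
and~(\ref{e-end}).  No vertical curve is cut, by constraint~4.  Each curve is
thus a single piece, and distinct curves remain distinct because a horizontal or
vertical curve is determined by its endpoints.  Vertical pairs keep their order
by constraint~2.  So Lem.~\ref{l-draw} realizes the input.
\end{proof}

\section{Error Analysis}\label{s-error}

We describe the $\delta$-neighborhood of a curve by two monotone offset
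functions (Lem.~\ref{l-offset}).  Accuracy makes the offsets compatible with
each other and with the gates (Lem.~\ref{l-guard}).  The corridor can then be
trimmed to the offsets (Lem.~\ref{l-trim}).  We write $\bar e$ for the closure
of $e$.

\begin{lemma}\label{l-offset}
Fix $\delta>0$ and a curve, $e[a,b]$, and consider only abscissas in
$[a_x,b_x]$.
\begin{enumerate}
\item[(a)] The heights $y$ with $\dist((x,y),e)<\delta$ form an open interval,
  $(\lo_e(x),\hi_e(x))$.
\item[(b)] The {\em $\delta$-offsets,} $\lo_e$ and $\hi_e$, are monotone.
\item[(c)] If two points are within $\delta$ of $e$ and their abscissas differ
  by $\eta$, every point between them is within $\delta+\eta$ of $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each $v\in\bar e$ with $|v_x-x|<\delta$ contributes an open interval
centered at $v_y$.  These points form a subarc, so the centers form an interval.

(b) By reflection, assume that $e$ is nondecreasing.  Let $x<x'$ and let $(x,y)$
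be within $\delta$ of $v\in\bar e$.  If $v_x\geq x'$, then $(x',y)$ is within
$\delta$ of $v$.  Otherwise, some $w\in\bar e$ has $w_x=x'$ and $w_y\geq v_y$,
and $(x',y+w_y-v_y)$ is within $\delta$ of $w$.  Either way $\hi_e(x')>y$, so
$\hi_e$ is nondecreasing.  A half turn of the plane gives the claim for $\lo_e$.

(c) The part of the $\delta$-neighborhood in the closed vertical slab between
the points is connected, since its vertical sections are intervals that meet a
subarc of $\bar e$.  It therefore has a point at every intermediate height.
\end{proof}

\begin{definition}[guards]
Monotone functions, $\lo_j$ and $\hi_j$, on the closed span of each non-vertical
$e_j$ are {\em guards\/} if they satisfy two conditions.
\begin{enumerate}
\item[G1.] $\lo_i<\hi_j$ on each line that $e_i$ and $e_j$ pass, for $i\leq j$.
\item[G2.] At each station of $e_j$, the top of its gate is above $\lo_j$ and
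  the bottom is below $\hi_j$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l-guard}
If $S$ is $\delta$-accurate, its $\delta$-offsets are guards.  Moreover,
$\lambda_j<\hi_j$ and $\mu_j>\lo_j$ on every line that $e_j$ passes.
\end{lemma}
\begin{proof}
Take $e\prec f$ and the arcs $\tilde e<_y\tilde f$.  On a line that both pass,
$\lo_e$ is below $\tilde e$ and $\hi_f$ is above $\tilde f$, which proves G1.

Let $p$ be an endpoint of $e$, and suppose that points of $\tilde e$ arbitrarily
near $p$ lie vertically below points of $\tilde f$.  In the limit, a point of
the closure of $\tilde f$ lies at or vertically above $p$, so $p_y<\hi_f(p_x)$.
The supposition holds whenever $f$ passes the line of $p$.  This observation and
its mirror image prove the last sentence of the lemma.  With~(\ref{e-z}), they
give G2 for passing curves.

Now let $e[a,b]\prec f[c,d]$ be incoming at a line, with $b_y>d_y$.  The
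projections of $\tilde e$ and $\tilde f$ on the $x$-axis are intervals with the
same right end, so near that end one contains the other.  The observation gives
$b_y<\hi_f$ or its mirror image gives $d_y>\lo_e$.  Since
$\lo_f<d_y<b_y<\hi_e$, it follows that
\begin{equation}\label{e-safe}
\min(\dist(b,f),\dist(d,e))<\delta .
\end{equation}
We draw two conclusions about $m$.  First, $m(e)>\lo_e$.  Either $m(e)=b_y$, or
$m(e)=d_y$ for such an $f$ with $\dist(d,e)\leq\dist(b,f)$, and then
$\dist(d,e)<\delta$.  Second, $m(e)<\hi_f$ for every incoming
$f[c,d]\succeq e$.  This is clear if $m(e)\leq d_y$.  Otherwise, $b_y>d_y$ and
$\dist(b,f)<\dist(d,e)$, so $m(e)\leq b_y<\hi_f$ by~(\ref{e-safe}).  These two
facts and~(\ref{e-end}) give G2 for incoming curves.  Outgoing curves are
symmetric.
\end{proof}

\begin{lemma}\label{l-trim}
Given guards, there is a corridor for which $\lo_j<r_j<\hi_j$ at every station
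of every non-vertical $e_j$.
\end{lemma}
\begin{proof}
By Lem.~\ref{l-wit} and G2, at every station of $e_i$,
\begin{equation}\label{e-key}
\begin{array}{ll}
\lo_i<B_i\ \text{ if $\lo_i$ is nondecreasing,} & \lo_i<F_i\ \text{ otherwise;}\\
\hi_i>F_i\ \text{ if $\hi_i$ is nondecreasing,} & \hi_i>B_i\ \text{ otherwise.}
\end{array}
\end{equation}
For instance, $B_i$ is no lower than the top of a gate at the same or a later
station, and that top is above $\lo_i$ there.  Define
\[
\ell_j=\max\Bigl(\min(F_j,B_j),\ \max_{i\leq j}\lo_i\Bigr),\qquad
u_j=\min\Bigl(\max(F_j,B_j),\ \min_{h\geq j}\hi_h\Bigr),
\]
where $i$ and $h$ range over the curves to which the station belongs.  Condition
C2 follows from Lem.~\ref{l-order}.  A curve that is pinned at the station has
no effect on $\ell_j$ or $u_j$, because $\lo_i<F_i=B_i\leq\min(F_j,B_j)$, and
similarly for $\hi_h$.  The remaining curves pass the line and are the same at
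both of its stations, which gives the second half of C3.

By~(\ref{e-key}) and Lem.~\ref{l-order}, $\lo_i<\max(F_j,B_j)$ and
$\hi_h>\min(F_j,B_j)$.  If $F_j=B_j$, both $\ell_j$ and $u_j$ therefore equal
this height.  If $F_j\neq B_j$, these inequalities and G1 give $\ell_j<u_j$.
This proves C1, and in both cases $\lo_j<r_j<\hi_j$.

It remains to prove monotonicity between pins.  By Lem.~\ref{l-mono} and
left--right symmetry, assume that $F_j\leq B_j$ and that both are nondecreasing.
Let $s$ and $s+1$ be in this range.  We show that each term of $\ell_j(s)$ is at
most $\ell_j(s+1)$.  This is clear for $F_j(s)$.  For a term $\lo_i(s)$, we may
assume that $i$ is not pinned at $s$, so $s+1$ is a station of $e_i$.  If
$\lo_i$ is nondecreasing, then $\lo_i(s)\leq\lo_i(s+1)\leq\ell_j(s+1)$.
Otherwise, $\lo_i(s)<F_i(s)\leq F_j(s)$ by~(\ref{e-key}).  Hence, $\ell_j$ is
nondecreasing.  A half turn of the plane gives the same for $u_j$.
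\end{proof}

\begin{proof}[Proof of Thm.~\ref{t-delta}]
Accuracy consists of finitely many strict inequalities, so the input is
$\epsilon$-accurate for some $\epsilon<\delta$.  Add grid lines until their
spacing is less than $\delta-\epsilon$; this does not change the output.  The
$\epsilon$-offsets are guards by Lem.~\ref{l-guard}.  Draw the output in the
corridor of Lem.~\ref{l-trim}.  The drawing is a realization by
Lem.~\ref{l-draw}.  Every vertex of the path for a non-vertical $e_j$ is within
$\epsilon$ of $e_j$, so the whole path is within $\delta$ by
Lem.~\ref{l-offset}(c).  The pieces of a vertical curve lie on that curve.
\end{proof}

If distances are evaluated with error at most $\gamma$, the distance selected
in~(\ref{e-safe}) is less than $\delta+2\gamma$.  The same proof then yields a
$(\delta+2\gamma)$-refinement, as in~\cite{mst}.

\begin{proof}[Proof of Thm.~\ref{t-split}]
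Let $S'$ be the splitting.  Choose $\epsilon<\delta$ for which both hypotheses
hold, and choose the grid as above.  Run the algorithm on $S'$.  As in the proof
of Thm.~\ref{t-iff}, nothing is split.  Give each non-vertical piece, $e'$, the
$\epsilon$-offsets of one of its parents, $e$.  We claim that these are guards
for $S'$.

Distinct overlapping non-vertical pieces are ordered as their parents are, so G1
follows from Lem.~\ref{l-guard}.  The first and last gates of $e'$ are at its
endpoints, which are within $\epsilon$ of $e$.  A finite bottom of any other
gate is the height of a point $p\in L(e')$, and $p\notin U(e')$ by constraint~1.
This point is an endpoint of some $f\in S$ that overlaps $e$.  If $f\succ e$,
the piece of $f$ with endpoint $p$ would put $p$ in $U(e')$.  So $f\prec e$, and
$p_y<\hi_e(p_x)$ by Lem.~\ref{l-guard}.  Tops are symmetric, which proves G2.

Lems.~\ref{l-trim}, \ref{l-draw}, and~\ref{l-offset}(c) now realize $S'$ with
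each non-vertical piece within $\delta$ of its chosen parent.  Only horizontal
and vertical pieces can have several parents.  They are their own realizations,
and they are within $\delta$ of every parent by Lem.~\ref{l-offset}(a,b).
\end{proof}

\section{Conclusions}\label{s-conclude}

One construction yields the refinement algorithm, the characterization of
realizable orders, and the error bound.  The two walks locate the splits, and
formula~(\ref{e-r}) draws all the curves at once.  The set operations and
Euclidean transformations of~\cite{mst} use refinement as a subroutine, so they
can call this algorithm instead.  We have not implemented it, and the
experiments in~\cite{mst} concern the original version.

\begin{thebibliography}{9}

\bibitem{mst}
V.~Milenkovic, E.~Sacks, and S.~Trac.
Planar shape manipulation using approximate geometric primitives.
arXiv:1210.0607, 2012.

\bibitem{ms}
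V.~Milenkovic and E.~Sacks.
An approximate arrangement algorithm for semi-algebraic curves.
{\em International Journal of Computational Geometry and Applications},
17(2):175--198, 2007.

\bibitem{kp}
M.~A. Krasnosel'skii and A.~V. Pokrovskii.
{\em Systems with Hysteresis}. Springer, 1989.

\bibitem{dk}
P.~L. Davies and A.~Kovac.
Local extremes, runs, strings and multiresolution.
{\em Annals of Statistics}, 29(1):1--65, 2001.

\bibitem{m}
V.~Milenkovic.
Shortest path geometric rounding.
{\em Algorithmica}, 27(1):57--86, 2000.

\bibitem{ekl}
A.~Efrat, S.~G. Kobourov, and A.~Lubiw.
Computing homotopic shortest paths efficiently.
arXiv:cs/0204050, 2002.

\bibitem{clms}
S.~Cabello, Y.~Liu, A.~Mantler, and J.~Snoeyink.
Testing homotopy for paths in the plane.
In {\em Proceedings of the 18th ACM Symposium on Computational Geometry},
pages 160--169, 2002.

\bibitem{ssv}
R.~I. Silveira, B.~Speckmann, and K.~Verbeek.
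Non-crossing paths with geographic constraints.
{\em Discrete Mathematics and Theoretical Computer Science}, 21(3), 2019.

\end{thebibliography}

\end{document}
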